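\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\ $\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Metastable traps in the loss network\\ of Peierls contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contours of the Ising model are in equilibrium for a loss network in which
every contour, whatever its size, dies at rate one. At low temperature this
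process converges exponentially fast, uniformly in the volume. We prove that
in two dimensions it undergoes a dynamical phase transition strictly inside
the ordered phase. On an interval of temperatures below the critical one, a
long contour that dies is replaced at an exponentially large rate. The
spectral gap then vanishes in the plane, and it is exponentially small on a
torus. The cause is a deficit of energy along the dead contour, strong enough
for its position to be read from the surviving contours.
\end{abstract}

\section{Introduction}

This paper concerns the range of validity of the dynamical approach to contour
models due to Fern\'andez, Ferrari and Garcia (2001). In their loss network a
contour $\gamma$ is proposed at rate $e^{-\beta|\gamma|}$, is accepted if it
touches no contour already present, and is removed at rate one. When a
branching process dominating the conflicts is subcritical, they obtain
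exponential convergence to equilibrium, uniformly in the volume. The same
process underlies a perfect simulation scheme [Fern\'andez, Ferrari and Garcia
(2002)] and is closely related to the polymer dynamics of approximate counting
[Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda (2021)].

These works require the weights to be small. The first one points out that its
condition might be weakened, and it ascribes the absence of metastable traps
to the unit lifetime of the contours. That feature is present at every
temperature. In two dimensions, moreover, the size of the contours has
exponential tails in the whole ordered phase, and the random-cluster dynamics
mixes rapidly there [Blanca and Sinclair (2017)]. It is therefore natural to
ask whether a better argument would carry the exponential convergence of the
loss network up to the critical point.

We show that it cannot. For all $\beta$ in an interval $(\beta_c,\beta_0)$ long
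contours are traps (Theorem~\ref{t1}), the process has no spectral gap in the
plane (Theorem~\ref{t2}), and its relaxation time on a torus is exponential in
the side (Theorem~\ref{t3}). Since the free energy is analytic for
$\beta>\beta_c$, this transition has no thermodynamic counterpart.

The mechanism is the following. A contour depletes its surroundings of other
contours, and on dying it leaves a \emph{scar}. At the critical point the
deficit at distance $j$ is of order $1/j$. Hence a box of side $\ell$ crossed
by the scar misses about $\ell\log\ell$ edges, while the fluctuations are only
of order $\ell\sqrt{\log\ell}$. We take for $\ell$ a fraction of the
correlation length. Imitating a scar then costs much more, per unit length,
than the surface tension. Detailed balance forces the difference to appear as
a large birth rate. It also becomes possible to follow a long contour with a
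function of the short contours alone, and such a function does not change when
the long contour dies.

Several ingredients come from elsewhere. Test functions that follow a droplet
were used by Bodineau and Martinelli (2002) for spin-flip dynamics. There the
droplet is slow because the moves are local, which is not the case here. The
detection of a path in independent noise was studied by Arias-Castro,
Cand\`es, Helgason and Zeitouni (2008) and by Berger and Peres (2013). Our
argument for Theorem~\ref{t1} is close in spirit to the coarse-grained change
of measure by which Lacoin (2014) separates quenched and annealed connective
constants. The skeleton estimates are variants of those of Dobrushin,
Koteck\'y and Shlosman (1992) and Pfister and Velenik (1999).

The results have limits. They are restricted to $d=2$, because we use the
critical energy profile of Hongler and Smirnov (2013) and Chelkak, Hongler and
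Izyurov (2021). We do not locate the transition or prove that there is only
one, and we do not claim that the exponent in Theorem~\ref{t2} is optimal.

Section~\ref{s2} states the results and Section~\ref{s3} lists the known facts
that we use. The main estimate, on the detection of scars, is in
Section~\ref{s4}. Section~\ref{s5} bounds the cost of long contours. The last
three sections prove the three theorems.

\section{Definitions and results}\label{s2}

\subsection{The contour model}

Let $\LL=(\Z+\frac12)^2$ with its nearest-neighbor edges. Distances and
diameters refer to the maximum norm $|\cdot|$. We put
$\Lambda_n(y)=y+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$. We also use the torus
$\TT_N=\LL/(N\Z\times10N\Z)$.

A \emph{contour} of a finite graph $G$ is a nonempty connected subgraph with
all degrees even. Contours are \emph{compatible} if they share no vertex. We
identify a compatible family with its union $\eta$, an even subgraph, and
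write $\gamma\in\eta$ if $\gamma$ is one of its contours. The equilibrium
measure is
\[
\mu_G(\eta)=e^{-\beta|\eta|}/Z_G ,
\]
where $|\eta|$ is the number of edges. In a box this is the law of the domain
walls of the Ising model with plus boundary condition, at inverse temperature
$\beta/2$. The critical value is $\beta_c=\log(1+\sqrt2)$.

For a compatible family $\cB$, let $G\setminus\cB$ be $G$ without the vertices
of $\cB$. Given that all members of $\cB$ are contours of $\eta$, the law of
$\eta\setminus\cB$ is $\mu_{G\setminus\cB}$. We call this the Markov property.

\subsection{The loss network}

The loss network $\eta_t$ has generator
\[
\sum_{\gamma\text{ compatible with }\eta}e^{-\beta|\gamma|}
\,[f(\eta\cup\gamma)-f(\eta)]
+\sum_{\gamma\in\eta}[f(\eta\setminus\gamma)-f(\eta)] .
\]
It is reversible for $\mu_G$, and its spectral gap is
\begin{equation}\label{gap}
\gap(G)=\inf_f\frac{\mathcal E_G(f)}{\Var_{\mu_G}(f)},\qquad
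\mathcal E_G(f)=\mu_G\Bigl[\sum_{\gamma\in\eta}
\bigl(f(\eta)-f(\eta\setminus\gamma)\bigr)^2\Bigr].
\end{equation}
Fern\'andez, Ferrari and Garcia (2001) prove that for $\beta$ larger than some
$\beta^*$,
\begin{equation}\label{ffg}
\sup_\zeta\,\bigl|\E[f(\eta_t)\mid\eta_0=\zeta]-\mu_Gf\bigr|
\le\|f\|_\infty\,|{\rm Supp}(f)|\;\epsilon(t)
\end{equation}
with $\epsilon(t)=Ce^{-ct}$, for all volumes $G\subset\LL$ and all $f$. Here
${\rm Supp}(f)$ is a smallest set of edges that meets every contour on which
$f$ depends. In particular $\gap(G)\ge c$ for $\beta>\beta^*$.

\subsection{Results near the critical point}

There is a number $\beta_0>\beta_c$ for which the next three theorems hold.

Let $\cL_N$ be the set of contours contained in $\Lambda_{N/4}$ with diameter
at least $N/1000$. Their total birth rate is
\[
b_N(\eta)=\sum_{\gamma\in\cL_N}e^{-\beta|\gamma|}\,
\one\{\gamma\text{ is compatible with }\eta\}.
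\]
Its equilibrium mean is exponentially small in $N$. Right after a death the
situation is reversed.

\begin{thm}\label{t1}
Let $\beta_c<\beta<\beta_0$. There is $c>0$ such that, for large $N$ and every
finite $G$ with $\LL\cap\Lambda_N\subset G\subset\LL$,
\[
\mu_G\Bigl(b_N(\eta\setminus\Gamma)\ge e^{cN}\text{ for all }
\Gamma\in\eta\cap\cL_N\ \Big|\ \eta\cap\cL_N\neq\emptyset\Bigr)\ge1-e^{-cN}.
\]
\end{thm}

Our main result is the following.

\begin{thm}\label{t2}
Let $\beta_c<\beta<\beta_0$.
\begin{enumerate}
\item Finite volume. For large $N$ and every finite $G$ with
$\LL\cap\Lambda_N\subset G\subset\LL$,
\[
\gap(G)\le N^{-1/5}.
\]
\item Infinite volume. For the limit measure $\mu=\lim_{G\uparrow\LL}\mu_G$,
the infimum in \eqref{gap} over functions of finitely many contours is zero.
\item Time convergence. If \eqref{ffg} holds for all boxes $G$ and all $f$,
then $\epsilon(t)\ge c\,t^{-10}$ for large $t$.
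\end{enumerate}
\end{thm}

A contour that winds around a torus cannot shrink, and the trap becomes
exponentially deep. Let $\tau_0=\beta+\log\tanh(\beta/2)$ be the surface
tension along the axes. It is positive for $\beta>\beta_c$.

\begin{thm}\label{t3}
Let $\beta_c<\beta<\beta_0$. Then $\gap(\TT_N)\le e^{-\tau_0N/4}$ for large $N$.
\end{thm}

\section{Equilibrium estimates}\label{s3}

From now on $G$ is either as in Theorem~\ref{t1} (the \emph{planar case}) or
equal to $\TT_N$. On the torus, $\Lambda_N$ and $\Lambda_{N/2}$ stand for the
whole torus. We write $L=\log N$ and take $N$ large, depending on $\beta$. The
constants $c,C$ may depend on $\beta$ unless they are called absolute.

For a finite graph $H$ with edge weights $x_e\in[0,1]$, let $Z_H$ be the total
weight of its even subgraphs. Let $Z_H^{ab}$ be the total weight of the
subgraphs whose odd vertices are $a$ and $b$. Then $g_H(a,b)=Z_H^{ab}/Z_H$ is
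the two-point function of the Ising model on the vertices of $H$ with
$\tanh J_e=x_e$. Unless stated otherwise, $x_e=x=e^{-\beta}$. We use five known
facts.

\medskip\noindent{\bf (F1)} By Griffiths' inequalities, $g_H(a,b)$ and the
probability $u_H(e)$ that the edge $e$ belongs to $\eta$ are nondecreasing in
every weight. Weight $0$ deletes an edge, and weight $1$ identifies its
endpoints. By integration, $Z_{H\setminus F}/Z_H$ is nonincreasing in $H$ for a
fixed set of edges $F$.

\medskip\noindent{\bf (F2)} The density $u(\beta)=\lim_{H\uparrow\LL}u_H(e)$
satisfies $u(\beta_c)=u_c=(2-\sqrt2)/4$ and
$u(\beta_c+s)\ge u_c-Cs\log(1/s)$ for small $s>0$, with $C$ absolute [McCoy and
Wu (1973)].

\medskip\noindent{\bf (F3)} For $\beta>\beta_c$ there is a norm $\tau$ with the
symmetries of the lattice such that, for $a\ne b$,
\[
c\,|a-b|^{-1/2}e^{-\tau(a-b)}\le g_\LL(a,b)\le e^{-\tau(a-b)}
\]
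[Campanino, Ioffe and Velenik (2003)]. Its value at $(1,0)$ is $\tau_0$ [McCoy
and Wu (1973)]. Note that $\tau_0\le2(\beta-\beta_c)$ and
$\tau_0|v|\le\tau(v)\le2\tau_0|v|$.

\medskip\noindent{\bf (F4)} A uniform even subgraph of the random-cluster
configuration on $H$ with $q=2$ and $p=2x/(1+x)$ has law $\mu_H$ [Grimmett and
Janson (2009)]. In this random-cluster model, $a$ and $b$ are connected with
probability $g_H(a,b)$. For $\beta>\beta_c$, the center of a box of radius $n$
is connected to the boundary with probability at most $e^{-cn}$, even under the
wired boundary condition [Duminil-Copin, Raoufi and Tassion (2019)]. We use
freely the FKG inequality and the comparison of boundary conditions [Grimmett
(2006)].

\medskip\noindent{\bf (F5)} Consider the critical Ising model on the faces of
$\LL$, and let $\sigma,\sigma'$ be the spins on the two sides of an edge $e$.
Let $\mathcal D_j$ be simply connected unions of faces. Suppose that, after
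rescaling by $1/j$ around $e$, they converge in the sense of Carath\'eodory to a
bounded domain of conformal radius $\varrho$. With plus boundary condition,
\[
\langle\sigma\sigma'\rangle_{\mathcal D_j}
=\frac1{\sqrt2}+\frac{c_*+o(1)}{\varrho\,j},
\]
where $c_*>0$ is absolute. At the center of a square of side $j$ with free
boundary condition, $\langle\sigma\sigma'\rangle=1/\sqrt2-O(1/j)$. See Hongler
and Smirnov (2013) and, for rough domains, Chelkak, Hongler and Izyurov (2021,
Theorem 1.2). Finally, in the critical random-cluster model an annulus of radii
$n$ and $2n$ contains an open circuit with probability bounded below,
uniformly in $n$ and in the boundary condition [Duminil-Copin, Hongler and
Nolin (2011)].

\medskip
We record some consequences for $\beta>\beta_c$. The Simon--Lieb inequality for
a box $Q=\Lambda_n(a)$ reads
\[
g_H(a,b)\le g_{H\cap Q}(a,b)+\sum_{z\in\partial Q}g_{H\cap Q}(a,z)\,g_H(z,b),
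\]
where the first term is absent if $b\notin Q$. Together with (F3) it gives, for
large $n$,
\begin{equation}\label{low}
g_{\Lambda_{3n}(a)}(a,b)\ge c\,n^{-1/2}e^{-\tau(a-b)}\qquad\text{if }|a-b|\le n.
\end{equation}
Iterating it with a large fixed $n$ and using (F4), we get for every subgraph
$H$ of $G$
\begin{equation}\label{two}
\mu_H(a\text{ and }b\text{ lie on one contour})\le g_H(a,b)\le Ce^{-\tau_0|a-b|/2}.
\end{equation}
Consequently
\begin{equation}\label{tail}
\mu_H(\text{some contour meeting $\Lambda_N$ has diameter}>t)\le CN^2e^{-\tau_0t/5}.
\end{equation}

\section{Detection of scars}\label{s4}

\subsection{The energy deficit near a vacant path}

\begin{lemma}\label{profile}
There are absolute constants $c_0>0$, $K_0$ and $j_0$ with the following
property. Let $a$ be an endpoint of the edge $e$, and let $j_0\le j\le N/(4K_0)$.
Let $H$ be a subgraph of $G$ that avoids the vertices of some path from
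$\Lambda_j(a)$ to $\partial\Lambda_{K_0j}(a)$. Then, at $\beta=\beta_c$,
\[
u_H(e)\le u_c-c_0/j .
\]
\end{lemma}

\proof Let $Q=\Lambda_{K_0j}(a)$. Take a subpath $\pi$ that crosses the annulus
between $\partial\Lambda_j(a)$ and $\partial Q$. By (F1), $u_H(e)$ can only
increase if we restore all of $Q$ except the vertices of $\pi$ in its interior,
and identify all vertices on or outside $\partial Q$. The even subgraphs of the
new graph are the domain walls of the critical Ising model on the faces of $Q$.
This model has free boundary condition, and it is conditioned on a common spin
on the connected set $\Pi$ of faces around the deleted vertices. In its
random-cluster representation $\Pi$ is wired. By the Edwards--Sokal coupling,
the edge $e^*$ dual to $e$ is open with probability
$p_c(1+\langle\sigma\sigma'\rangle)/2$. We may thus bound
$\langle\sigma\sigma'\rangle$ by stochastic comparisons.

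Given $\varepsilon>0$, choose $K_0$ so that with probability at least
$1-\varepsilon$ an open circuit surrounds $\Lambda_{2j}(a)$. This is possible by
(F5). Such a circuit meets $\Pi$. Let $\mathcal D$ be the component of $e^*$
after removing from $Q$ both $\Pi$ and the outer layer of faces. Given the
outermost circuit, $e^*$ is at least as likely to be open as under the wired
measure on $\mathcal D$.

The domain $\mathcal D$ is simply connected, and the distance from $e$ to its
boundary lies between $j/2$ and $2j$. For fixed $K_0$, the rescaled domains
form a precompact family in the Carath\'eodory topology. By Koebe's theorem
their conformal radii are bounded by an absolute constant. So (F5) gives
$\langle\sigma\sigma'\rangle_{\mathcal D}\ge1/\sqrt2+c_1/j$ for all large $j$,
uniformly in $\pi$, with $c_1$ independent of $K_0$.

If there is no circuit, we compare with the free measure on a square of side
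$j/2$ around $e$. Altogether
\[
\langle\sigma\sigma'\rangle\ge\frac1{\sqrt2}+\frac{(1-\varepsilon)c_1-\varepsilon C_1}{j},
\]
with $C_1$ absolute. Take $\varepsilon$ small, and recall that $e$ is a domain
wall with probability $(1-\langle\sigma\sigma'\rangle)/2$. \qed

\subsection{Light cells}

Put $s=\beta-\beta_c$ and $\ell=\lfloor a_0/s\rfloor$, where the absolute
constant $a_0\le1/2$ is fixed in the next proof. By (F3),
\begin{equation}\label{tl}
\tau_0\,\ell\le1 .
\end{equation}
Tile the plane with closed squares of side $\ell$ and corners in $\Z^2$, called
\emph{cells}. We consider only cells contained in $\Lambda_{N/2}$. On the torus
we use a grid of rectangles with sides $\ell$ or $\ell+1$. The \emph{block} of a
cell $z$ is the union of $z$ and its eight neighbors. Let $E_z$ be the set of
edges whose left or lower endpoint lies in this block. The cell $z$ is
\emph{light} for a set of edges $\xi$ if
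\[
|\xi\cap E_z|\le u_c|E_z|-\tfrac14c_0\,\ell\log\ell .
\]

Let $\cB$ be a compatible family of contours, possibly empty. A cell is
\emph{close} if it meets $\cB$. It is \emph{far} if its distance to $\cB$ is at
least $\ell'$, where $\ell'=\ell'(\beta)$ is also fixed in the next proof. A
cell is \emph{wrong} if it is close and not light, or if it is far and light.

\begin{lemma}\label{detect}
There is a function $p(\beta)$, tending to zero as $\beta\downarrow\beta_c$,
with the following property. Suppose that all contours of $\cB$ have diameter
larger than $L^9$, and let $\xi$ have law $\mu_{G\setminus\cB}$. Then any $n$
given cells are all wrong with probability at most $p(\beta)^n$.
\end{lemma}

\proof We may assume $s$ small. Among the $n$ cells there is a set $S$ of at
least $n/50$ cells that are all close or all far, and whose sets $E_z$ are
disjoint. Let $E_S$ be the union of these sets and let $Y=|\xi\cap E_S|$. The
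derivative of $t\mapsto\log\E e^{tY}$ is the mean of $Y$ when the weights on
$E_S$ are multiplied by $e^t$.

Suppose first that the cells are close. For $0\le t\le s$ all weights are at
most $e^{-\beta_c}$, so by (F1) we may apply Lemma~\ref{profile}. With
$j=4\ell$ it shows that each edge of $E_z$ has probability at most $u_c$. The
contour that meets $z$ leaves the block. So it visits, inside the block, at
least $\ell$ rows or at least $\ell$ columns of vertices. For each
$j_0\le j\le\ell$, each of these lines contains a vertex of the block at
distance $j$ from a chosen visit. Summing $c_0/j$ over these vertices, we get
\[
\log\E e^{sY}\le s\bigl(u_c|E_S|-\tfrac12c_0|S|\,\ell\log\ell\bigr).
\]
Hence the probability that no cell of $S$ is light is at most
$\exp(-\frac14c_0|S|\,s\ell\log\ell)$.

Suppose now that the cells are far. For $-s\le t\le0$ all weights are at least
$e^{-\beta_c-2s}$. Choose $\ell'$ so large that, by (F1), each edge of $E_z$
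has probability at least $u(\beta_c+2s)-s$. By (F2), the mean of
$|\xi\cap E_z|$ is then at least $u_c|E_z|-Ca_0\,\ell\log\ell$, with $C$
absolute. Fix $a_0$ so that $Ca_0\le c_0/8$. Markov's inequality for $e^{-sY}$
shows that all cells of $S$ are light with probability at most
$\exp(-\frac18c_0|S|\,s\ell\log\ell)$.

Since $s\ell\ge a_0/2$, we may take for $p(\beta)$ a fixed negative power of
$\ell$. \qed

\subsection{Faulty chains}

A \emph{chain} is a sequence of distinct cells in which consecutive cells share
a side. It is \emph{faulty} if more than a tenth of its cells are wrong. Let $X$
be the largest length of a faulty chain, with $X=0$ if there is none.

Let $\delta\le10^{-3}$ be the absolute constant of Lemma~\ref{none} below, and
put $K=200/\delta$. \emph{We choose $\beta_0$ so that
$8p(\beta)^{1/10}\le e^{-K}$ for $\beta_c<\beta<\beta_0$}, and we fix such a
$\beta$. At most $4^k$ chains of length $k$ start at a given cell, and each has
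$2^k$ subsets. So in the setting of Lemma~\ref{detect},
\begin{equation}\label{chains}
\mathbb P(\text{there are $n$ disjoint faulty chains, each of length}\ge k)
\le\bigl(N^3e^{-Kk}\bigr)^n .
\end{equation}

Given a threshold $r\ge L^9$, call a contour meeting $\Lambda_N$ \emph{long} if
its diameter exceeds $r$, and \emph{short} otherwise. In Sections~\ref{s7}
and~\ref{s8}, $\cB$ is the family of long contours of $\eta$ and
$\xi=\eta\setminus\cB$. Given $\cB$, the law of $\xi$ is $\mu_{G\setminus\cB}$
conditioned on having no long contour. By \eqref{tail} this condition has
probability at least $1/2$. Thus \eqref{chains} holds given $\cB$, with $N^4$ in
place of $N^3$. In particular
\begin{equation}\label{X}
\mu_G(X\ge k\mid\cB)\le N^4e^{-Kk}.
\end{equation}

\section{Skeletons. The cost of long contours}\label{s5}

\subsection{Upper bounds}

A \emph{border} of a planar contour is the closed walk around one of its faces.
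With a suitable orientation it always takes the sharpest available right turn.
It uses no edge twice, since even graphs have no bridges. A contour
\emph{surrounds} the origin if the origin lies in a bounded face. On the torus,
a contour is \emph{contractible} if all its cycles are. It then has an
isomorphic lift to $\LL$, and we define its borders through this lift.

Let $t\le\lceil\sqrt N\rceil$ be an integer. Go once around a border from a
vertex $v_0$, and let $v_{i+1}$ be the first vertex after $v_i$ at distance $t$
from it. The closed polygon $P$ with vertices $v_0,\dots,v_n$ is a
\emph{$t$-skeleton} of the contour. Each side of $P$ lies, together with the
piece of border it replaces, in one of the boxes $\Lambda_t(v_i)$. We write
$\tau(P)$ for the length of $P$ in the norm $\tau$.

\begin{lemma}\label{skel}
For every subgraph $H$ of $G$ and every $P$,
\[
\mu_H(P\text{ is a $t$-skeleton of a contour of }\eta)\le4\,e^{2\tau_0t-\tau(P)} .
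\]
\end{lemma}

\proof Explore a subgraph of $H$ from a vertex $a$, with a given incoming
direction, as follows. At the current vertex, examine from right to left the
edges not yet examined, and follow the first one that is present. For a walk
$\omega$ produced in this way, let $\bar\omega$ be the set of examined edges,
and put $q_H(\omega)=x^{|\omega|}Z_{H\setminus\bar\omega}/Z_H$. In a subgraph
whose odd vertices are $a$ and $b$, the exploration must reach $b$, and what
remains at that time is even. Hence the sum of $q_H(\omega)$ over the walks
stopped at their first visit to $b$ equals $g_H(a,b)$.

If $\omega$ is stopped on reaching the boundary of $Q=\Lambda_t(a)$, then
$q_H(\omega)\le q_{H\cap Q}(\omega)$ by (F1). The walks of this kind that end at
$b$ therefore have total weight at most $g_{H\cap Q}(a,b)\le e^{-\tau(a-b)}$.

For one of the four incoming directions, the exploration of $\eta$ from $v_0$
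follows the border. It produces given pieces $\omega_1,\dots,\omega_n$ with
probability
\[
q_{H_1}(\omega_1)\cdots q_{H_n}(\omega_n)\;g_{H_{n+1}}(v_n,v_0),
\]
where $H_1=H$ and $H_{i+1}=H_i\setminus\bar\omega_i$. Bound the last factor by
one, and sum over $\omega_n,\dots,\omega_1$ in this order. The closing side of
$P$ has $\tau$-length at most $2\tau_0t$. \qed

Each step of a skeleton has $8t$ possible values and $\tau$-length at least
$\tau_0t$. Hence, for a fixed starting point,
\begin{equation}\label{entropy}
\sum_Pe^{-\varepsilon\tau(P)}\le2\qquad\text{if }\ \varepsilon\tau_0t\ge\log(16t).
\end{equation}

We now fix the scales
\[
m_0=\lceil L^2\rceil,\qquad m=\lceil L^7\rceil,\qquad D=10\,m\ell .
\]
Let $\mathcal C$ be the set of contours of diameter larger than $L^9$ that meet
$\Lambda_N$ and do not surround the origin. On the torus, replace the last
condition by contractibility. For $\gamma\in\mathcal C$, fix a $D$-skeleton
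$P_\gamma$ of its outer border. In the planar case this border meets
$\Lambda_N$, and we start the skeleton in $\Lambda_{N+1}$. If $d_\gamma$ is the
diameter of $\gamma$, or of its lift, then
\begin{equation}\label{twice}
\tau(P_\gamma)\ge2\tau_0(d_\gamma-2D)\ge\tau_0L^9 .
\end{equation}

\begin{lemma}\label{moment}
$\ \mu_G\bigl[\exp\bigl(\frac34\sum_{\gamma\in\eta\cap\mathcal C}\tau(P_\gamma)\bigr)\bigr]\le2$.
\end{lemma}

\proof Let $w(\gamma)=e^{3\tau(P_\gamma)/4}$. Distinct contours with the same
skeleton are incompatible. So Lemma~\ref{skel}, \eqref{twice}, and
\eqref{entropy} with $\varepsilon=1/8$ give, for every $H\subset G$,
\[
\sum_{\gamma\in\mathcal C}w(\gamma)\,\mu_H(\gamma\in\eta)
\le CN^2e^{2\tau_0D-\tau_0L^9/8}\le\log2 .
\]
Now expand $\prod_{\gamma\in\eta\cap\mathcal C}(1+w(\gamma))$. By the Markov
property, the terms with $k$ factors have total mean at most $(\log2)^k/k!$.
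\qed

\subsection{Polar coordinates and lower bounds}

We use polar coordinates adapted to the Wulff shape:
\[
\rho(y)=\max\{|y\wedge v|:\tau(v)\le\tau_0\},\qquad
d\theta=\frac{y\wedge dy}{\rho(y)^2}.
\]
The function $\rho$ is a norm, and it lies between the maximum norm and the
$\ell^1$ norm. The coordinate $\theta$ labels the rays from the origin. It runs
over a circle of length $\Theta\in[4,8]$, and its derivative with respect to the
usual angle lies in $[\frac12,2]$. Along every curve
\begin{equation}\label{calib}
\tau_0\,\rho\,|d\theta|\le\tau(dy).
\end{equation}
By duality of norms, equality holds along the level curves of $\rho$. So the
curve $\{\rho=R\}$ has $\tau$-length $\tau_0\Theta R$. From now on
\[
R=N/1000 .
\]

\begin{lemma}\label{lower}
Let $t=\lceil\sqrt N\rceil$.
\begin{itemize}
\item[(i)] In the planar case, with probability at least
$\exp(-\tau_0\Theta R-\sqrt NL^2)$, some contour surrounds the origin and lies
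in $\{|\rho-R|\le20t\}$.
\item[(ii)] On the torus, with probability at least $\exp(-\tau_0N-\sqrt NL^2)$,
some contour contains a cycle that winds horizontally.
\end{itemize}
\end{lemma}

\proof (i) Place $O(\sqrt N)$ vertices $v_i$ along $\{\rho=R\}$, each within
distance one of the curve, with $|v_{i+1}-v_i|\le t$. In the random-cluster
model of (F4), require each $v_i$ to be connected to $v_{i+1}$ inside
$\Lambda_{3t}(v_i)$. By FKG and \eqref{low}, this has probability at least
$\exp(-\tau_0\Theta R-C\sqrt NL)$. The event depends only on the edges in
$\{|\rho-R|\le7t\}$. Given these edges, the wired bound in (F4) shows that the
cluster of the $v_i$ stays in $\{|\rho-R|\le20t\}$ with probability at least
$1/2$.

This cluster contains a closed walk that winds once around the origin. Adding
the walk modulo two is a bijection on the even subgraphs of the cluster. It
changes the parity of the number of crossings of the positive horizontal axis.
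So this number is odd with probability $1/2$, and in that case a contour inside
the cluster surrounds the origin.

(ii) Place the $v_i$ on a horizontal circle, and count the crossings of a
vertical circle. \qed

\section{Proof of Theorem \ref{t1}}\label{s6}

Let $k=\lfloor R/(2\ell)\rfloor$. Let $\mathcal S$ be the set of configurations
for which some chain of length $k$ has at least $k/2$ light cells. By
\eqref{chains} with $\cB=\emptyset$, we have $\mu_G(\mathcal S)\le N^3e^{-Kk}$.
Every $\Gamma\in\cL_N$ meets all cells of some chain of length $k$. So
\eqref{chains} with $\cB=\{\Gamma\}$ gives
\[
\sum_{\Gamma\in\cL_N}\mu_G(\Gamma\in\eta,\ \eta\setminus\Gamma\notin\mathcal S)
\le N^3e^{-Kk}\sum_{\Gamma\in\cL_N}\mu_G(\Gamma\in\eta)\le N^5e^{-Kk}.
\]
On the other hand, by detailed balance,
\[
\sum_{\Gamma\in\cL_N}\mu_G\bigl(\Gamma\in\eta,\ \eta\setminus\Gamma\in\mathcal S,\
b_N(\eta\setminus\Gamma)<e^k\bigr)
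=\mu_G\bigl[b_N\,;\ \mathcal S,\ b_N<e^k\bigr]\le N^3e^{k-Kk}.
\]
By Lemma~\ref{lower}(i) and \eqref{tl}, the conditioning event in the theorem
has probability at least $e^{-9\tau_0R}\ge e^{-19k}$. Since $K>30$, the theorem
follows. \qed

\section{Proof of Theorem \ref{t2}. Absence of a gap}\label{s7}

We work in the planar case, with threshold $r=L^9$, and write $\mu=\mu_G$. The
test function rewards a closed scar of radius $R$. We show that almost all of
its mass comes from configurations in which a single contour produces the scar.
On those configurations no single death changes it much.

\subsection{The test function}

A cell contained in $\Lambda_{N/4}$ is \emph{marked} if, for both $k=m_0$ and
$k=m$, it is the first cell of a chain of length $k$ with at least $k/2$ cells
that are light for $\xi$. Let $M=M(\eta)$ be the union of the marked cells. It
depends only on the short contours. The death of a short contour $\gamma$ can
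only create marks:
\[
M(\eta\setminus\gamma)=M\cup M_\gamma ,
\]
where the union $M_\gamma$ of the newly marked cells lies within distance $D$
of $\gamma$.

Let $\Delta_\theta(y)$ be the distance from $y$ to the ray $\theta$. Up to
absolute factors, it equals $|y|$ times the angular distance from $y$ to that
ray. The function
\[
v_\theta(y)=\rho(y)+\Delta_\theta(y)
\]
is $3$-Lipschitz and at least $|y|$. For a closed set $A$, we measure the radius
of $A$ in direction $\theta$ by
\[
\varphi_\theta(A)=\min\bigl\{R,\ \inf\nolimits_Av_\theta\bigr\}.
\]
We need a smoothed version of this minimum. With $\lambda=\frac65\tau_0$, put
\begin{align*}
W_\theta(A)&=e^{-R/D}+\sum_{y\in\LL\cap\Lambda_R}
\exp\Bigl(-\frac{v_\theta(y)+4\min\{\dist(y,A),R\}}{D}\Bigr),\\
\Psi(A)&=-\lambda D\int\log W_\theta(A)\,d\theta .
\end{align*}
The functional $\Psi$ is nonincreasing in $A$ and depends only on
$A\cap\Lambda_{2R}$. Every term of $W_\theta(A)$ is at most
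$e^{-\varphi_\theta(A)/D}$, and the largest is at least half of this. Therefore
\begin{equation}\label{soft}
\Bigl|\Psi(A)-\lambda\int\varphi_\theta(A)\,d\theta\Bigr|\le CDL .
\end{equation}
In particular, both $\Psi$ and its oscillation are at most $11\tau_0R$. If
every point of $A\cap\Lambda_{2R}$ is within distance $d$ of $A'$, the
definition gives
\begin{equation}\label{lip}
\Psi(A')\le\Psi(A)+40\,\tau_0\,d .
\end{equation}

The test function is
\[
f(\eta)=\one\{\text{every ray from the origin meets }M\}\;e^{\Psi(M)/2}.
\]
Let $f_*(\eta)$ be the largest of $f(\eta)$ and the numbers
$f(\eta\setminus\gamma)$, $\gamma\in\eta$. By monotonicity,
$f_*^2\le e^{\Psi(M)}$. The exponential order of $\mu(f^2)$ will be
\[
F=(\lambda-\tau_0)\,\Theta R=\tau_0\Theta R/5 .
\]

Call a contour meeting $\Lambda_N$ \emph{macroscopic} if its diameter is at
least $8\delta R$.

\begin{lemma}\label{follow}
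Let $\Gamma\in\cB$ be macroscopic and let $k=\max\{m_0,X+1\}$. If
$k\le\delta R/\ell$, then every point of $\Gamma\cap\Lambda_{3R}$ is within
distance $k\ell$ of $M$. In all cases, with $\kappa=22/\delta$,
\begin{equation}\label{up}
\Psi(M)\le\Psi(\Gamma)+\kappa\max\{m_0,X\}.
\end{equation}
\end{lemma}

\proof Suppose $k\le\delta R/\ell$. Following $\Gamma$ from the given point, we
find a chain of close cells of length $\max\{2k,k+m\}$. Let $j\in\{m_0,m\}$, and
consider the subchains of length $j$ that start at one of the first $k$ cells.
If $j>k$, none of them is faulty. If $j\le k$, they lie in the first $2k$ cells,
of which at most $k/5$ are wrong. So at most $2k/5$ of the subchains have more
than $j/2$ wrong cells. Hence some starting cell works for both values of $j$,
and it is marked.

In this case \eqref{up} follows from \eqref{lip} and \eqref{tl}. If
$k>\delta R/\ell$, it follows from $11\tau_0R\le11k/\delta$. \qed

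\subsection{Configurations without a droplet}

A \emph{droplet} is a macroscopic contour that surrounds the origin. Without a
droplet, the rays must be blocked by false scars or by contours that cross them
twice. Both cost more than the reward.

\begin{lemma}\label{none}
If $\delta$ is a sufficiently small absolute constant, then
\[
\mu\bigl[f_*^2\,;\ \eta\text{ has no droplet}\bigr]\le e^{F/2}.
\]
\end{lemma}

\proof In this proof $C$ is absolute. In particular it does not depend on
$\delta$.

Consider the event that $X+1>\delta R/\ell$, or that there are at least
$\delta R/D$ disjoint faulty chains of length $m$. By the conditional form of
\eqref{chains}, its probability is at most $2e^{-19R/\ell}\le2e^{-19\tau_0R}$.
So it contributes at most one to the expectation. Assume from now on that it
does not occur and that there is no droplet.

Let $\eta'$ be $\eta$ or some $\eta\setminus\gamma_0$. Suppose that
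$f(\eta')\ne0$, and put $M'=M(\eta')$. Every ray meets a cell of $M'$. We divide
these cells into two kinds.

\emph{Cells covered by small boxes.} A cell of $M$ at distance more than $D$
from $\cB$ starts a faulty chain of length $m$. Two such cells at distance more
than $D$ from each other have disjoint chains. So all of them are covered by at
most $\delta R/D$ boxes of radius $2D$. The set $M_{\gamma_0}$ lies in a box of
radius $2r$. The cells within distance $D$ of a long contour that surrounds the
origin lie in $\Lambda_{9\delta R}$, because there is no droplet.

If a box of radius $a$ and center $y$ meets $M'$, then
$\varphi_\theta(M')\le C(|y|+a)$ on the rays that meet the box. These rays have
measure at most $Ca/(|y|+a)$. Summing over the boxes, we see that the rays
through cells of the first kind contribute at most $C\delta R$ to
$\int\varphi_\theta(M')\,d\theta$.

\emph{The other cells.} Each of these belongs to $M$ and is within distance $D$
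of some $\gamma\in\eta\cap\mathcal C$. For such a $\gamma$, every point of
$P_\gamma\cap\Lambda_R$ is within distance $9\delta R$ of $M$. This follows from
Lemma~\ref{follow} if $\gamma$ is macroscopic, and from the bound on its
diameter otherwise. Hence
\[
\varphi_\theta(M')\le\varphi_\theta(P_\gamma)+C\delta R .
\]
A path from the origin first hits $\gamma$ on the outer border. So a ray through
the cell belongs to the set $J_\gamma$ of rays that pass within distance $3D$ of
$P_\gamma$. We claim that
\begin{equation}\label{half}
\int_{J_\gamma}\varphi_\theta(P_\gamma)\,d\theta\le\frac{\tau(P_\gamma)}{2\tau_0}+CDL .
\end{equation}

This is clear if $P_\gamma$ passes within distance $3D$ of the origin.
Otherwise $P_\gamma$, like the outer border, has winding number zero. Almost
every ray that meets it then crosses it at least twice. By \eqref{calib}, these
rays contribute at most $\tau(P_\gamma)/(2\tau_0)$. They form an arc. A ray of
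$J_\gamma$ at angular distance $\alpha>0$ from this arc can pass within $3D$ of
$y\in P_\gamma$ only if $|y|\le CD/\alpha$. For such a ray
$\varphi_\theta(P_\gamma)\le\min\{R,CD/\alpha\}$. Integration in $\alpha$ proves
\eqref{half}.

We have $\lambda/(2\tau_0)=3/5$, and the errors $CDL$ are negligible by
\eqref{twice}. So \eqref{soft} gives
\[
\Psi(M')\le C\delta\,\tau_0R+\tfrac34\sum_{\gamma\in\eta\cap\mathcal C}\tau(P_\gamma).
\]
Choose $\delta$ with $C\delta\le1/5$, and apply Lemma~\ref{moment}. \qed

\subsection{The shape of the droplet}

The \emph{inner border} of a droplet $\Gamma$ is the border of its face
containing the origin. Put $h=N^{3/4}L^2$. Call $\Gamma$ \emph{regular} if its
inner border lies in $\Lambda_{N/8}$ and $\rho\ge R-h$ on $\Gamma$. Let
$S_{\rm reg}$ and $S_{\rm irr}$ be the sums of
$\mu(\Gamma\in\eta)\,e^{\Psi(\Gamma)}$ over the regular and the irregular
droplets, respectively.

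\begin{lemma}\label{shape}
$\ S_{\rm reg}\ge\exp(F-2\sqrt NL^2)\ $ and $\ S_{\rm irr}\le\exp(F-\sqrt NL^3)$.
\end{lemma}

\proof Let $t=\lceil\sqrt N\rceil$. The contours of Lemma~\ref{lower}(i) are
regular droplets with $\varphi_\theta\ge R-20t$. With \eqref{soft}, this gives
the first bound.

For any droplet $\Gamma$, let $P$ be a $t$-skeleton of its inner border that
starts in $\Lambda_{N+1}$. Put $I=\int\varphi_\theta(\Gamma)\,d\theta\le\Theta R$.
Then
\[
\tau(P)\ge\tau_0I-Ct .
\]
Indeed, if $\Gamma$ is within distance $2t$ of the origin, then $I\le Ct$.
Otherwise $P$ winds around the origin. Each ray then meets it at a point where
$\rho\ge\varphi_\theta(\Gamma)-3t$, and \eqref{calib} applies. With
$\varepsilon=L^2/\sqrt N$ we obtain
\begin{equation}\label{gain}
\lambda I-(1-\varepsilon)\tau(P)\le F-(\lambda-\tau_0)(\Theta R-I)+C\sqrt NL^2 .
\end{equation}

If $\rho<R-h$ somewhere on $\Gamma$, then $\varphi_\theta(\Gamma)\le R-h/2$ on an
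arc of length $ch/R$. In that case $\Theta R-I\ge c\sqrt NL^4$. If the inner
border leaves $\Lambda_{N/8}$, then $\tau(P)\ge100\tau_0R$, and the left side of
\eqref{gain} is negative. So for every irregular droplet the left side of
\eqref{gain} is at most $F-c\sqrt NL^4$. Group the droplets by their skeleton,
and use \eqref{soft}, Lemma~\ref{skel} and \eqref{entropy}. \qed

For a regular droplet $\Gamma$, let $\cG_\Gamma$ be the event that
$\Gamma\in\eta$, that every other contour meeting $\Lambda_N$ has diameter at
most $L^3$, and that $X<m_0$. These events are disjoint. Let $\cG$ be their
union.

\begin{lemma}\label{good}
$\ \mu[f_*^2\,;\ \cG^c]\le N^{-5}\mu(f^2)$.
\end{lemma}

\proof On $\cG_\Gamma$ we have $\cB=\{\Gamma\}$, and no chain of length $m_0$ or
more is faulty. So all cells in $\Lambda_{N/4}$ that meet $\Gamma$ are marked,
and every ray meets $M$. Moreover every marked cell lies within distance
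$2m_0\ell$ of $\Gamma$, since otherwise its chain of length $m_0$ would be
faulty. By \eqref{lip}, $f^2\ge e^{\Psi(\Gamma)-\kappa m_0}$ on $\cG_\Gamma$. By
\eqref{tail} and \eqref{X}, $\mu(\cG_\Gamma\mid\Gamma\in\eta)\ge1/2$. Hence
\begin{equation}\label{mass}
\mu(f^2)\ge\tfrac12e^{-\kappa m_0}S_{\rm reg}.
\end{equation}

Since $K\ge4\kappa$, inequalities \eqref{up} and \eqref{X} give for every
droplet
\[
\mu[f_*^2\mid\Gamma\in\eta]\le2\,e^{\Psi(\Gamma)+\kappa m_0}.
\]
For a regular droplet, together with \eqref{tail}, they give
\[
\mu[f_*^2\,;\ \cG_\Gamma^c\mid\Gamma\in\eta]
\le e^{\Psi(\Gamma)}\Bigl(e^{\kappa m_0-cL^3}+\sum_{k\ge m_0}N^4e^{-3\kappa k}\Bigr)
\le e^{\Psi(\Gamma)-2\kappa m_0}.
\]
Adding the bound of Lemma~\ref{none}, we get
\[
\mu[f_*^2\,;\ \cG^c]\le e^{F/2}+2e^{\kappa m_0}S_{\rm irr}+e^{-2\kappa m_0}S_{\rm reg}.
\]
Compare this with \eqref{mass}, using Lemma~\ref{shape} and $m_0\ge L^2$. \qed

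\subsection{The Dirichlet form}

\begin{lemma}\label{grad}
On $\cG$,
\[
\sum_{\gamma\in\eta}\bigl(f(\eta)-f(\eta\setminus\gamma)\bigr)^2
\le CD^{10}\,\frac hR\,f(\eta)^2 .
\]
\end{lemma}

\proof Let $\eta\in\cG_\Gamma$. The indicator in $f$ equals one, and it remains
one after any death. So it suffices to bound $\sum_\gamma a_\gamma^2$, where
\[
a_\gamma=\Psi(M)-\Psi(M\cup M_\gamma)\ge0
\]
and $\gamma$ runs over the short contours with $a_\gamma\neq0$. Choose a vertex
$y_\gamma$ in each of them. These vertices are distinct, and
$M_\gamma\subset\Lambda_{2D}(y_\gamma)$.

The contour $\gamma$ meets at most $CL^6$ blocks. So a cell of $M_\gamma$ starts
a chain of length $m$ in which more than $m/10$ cells were already light. This
chain is not faulty, so its cells are not all far. Hence $M_\gamma$ lies within
distance $D$ of $\Gamma$. It meets $\Lambda_{2R}$, because $a_\gamma\ne0$. Since
$\Gamma\cap\Lambda_{3R}\subset M$ and $\Gamma$ is regular,
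\begin{equation}\label{near}
\dist(y_\gamma,M)\le3D,\qquad\rho(y_\gamma)\ge R-h-6D .
\end{equation}

For every $y$ we have
$v_\theta(y)+4\dist(y,M_\gamma)\ge v_\theta(y_\gamma)+|y-y_\gamma|-8D$. Summing
over $y$, we obtain
$W_\theta(M\cup M_\gamma)-W_\theta(M)\le CD^2e^{-v_\theta(y_\gamma)/D}$.
Therefore
\[
a_\gamma\le CD^3\int w_\theta(\gamma)\,d\theta,\qquad
w_\theta(\gamma)=\frac{e^{-v_\theta(y_\gamma)/D}}{W_\theta(M)} .
\]

We claim that $\sum_\gamma w_\theta(\gamma)\le CD^2$ for each $\theta$. If
$y_\gamma\in\Lambda_R$, then by \eqref{near} the numerator is at most $e^{12}$
times the term $y=y_\gamma$ of $W_\theta(M)$. The remaining numerators add up to
at most
\[
\sum_{y\in\LL\setminus\Lambda_R}e^{-(|y|+\Delta_\theta(y))/D}
\le CD^2e^{-R/D}\le CD^2\,W_\theta(M).
\]
This proves the claim, and it follows that $\sum_\gamma a_\gamma\le CD^5$.

Next, \eqref{near} and $W_\theta\ge e^{-R/D}$ give
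$w_\theta(\gamma)\le e^{-h/(2D)}$ whenever $\Delta_\theta(y_\gamma)\ge2h$. The
other directions have measure at most $Ch/R$, since $|y_\gamma|\ge R/3$. On them
we use $w_\theta(\gamma)\le CD^2$. So $\max_\gamma a_\gamma\le CD^5h/R$.
Multiplying the two bounds proves the lemma. \qed

\paragraph{Finite volume.}
There are at most $CN^2$ short contours. Lemmas~\ref{good} and~\ref{grad} give
\[
\mathcal E_G(f)\le C\bigl(D^{10}h/R+N^{-3}\bigr)\mu(f^2)
\le CN^{-1/4}L^{72}\,\mu(f^2).
\]
If $\cB=\emptyset$ and $X<m_0$, no cell is marked. So $\mu(f\ne0)\le1/2$, and the
Cauchy--Schwarz inequality yields $\Var_\mu(f)\ge\mu(f^2)/2$. This proves
item~1.

\paragraph{Infinite volume.}
The function $f$ depends on finitely many contours. For
$G\supset\LL\cap\Lambda_{2N}$, both $f$ and the sum inside $\mathcal E_G(f)$ are
fixed functions of the edges in $\Lambda_{2N}$. All our bounds, including the
lower bound on $\mu(f^2)$, are uniform in $G$. They pass to the limit
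$G\uparrow\LL$, and item~2 follows.

\paragraph{Time convergence.}
Apply \eqref{ffg} in $G=\LL\cap\Lambda_N$ to an eigenfunction whose eigenvalue
is $-\gap(G)$. Its support has at most $8N^2$ edges, so
$8N^2\epsilon(t)\ge\exp(-tN^{-1/5})$. The choice $N=\lceil t^5\rceil$ proves
item~3. \qed

\section{Proof of Theorem \ref{t3}. The torus}\label{s8}

Take the threshold $r=N/100$, and let $k=\lfloor10^{-4}N/\ell\rfloor$. In this
section a cell is \emph{marked} if it starts a chain of length $k$ with at least
$k/2$ cells that are light for $\xi$. Let $f$ be the indicator of the event that
every column of cells contains a marked cell. By \eqref{X} and \eqref{tl},
\[
\mu_G(X\ge k)\le e^{-2\tau_0N}.
\]

Suppose $X<k$. Then every cell meeting a long contour is marked, and every
marked cell lies within distance $3\cdot10^{-4}N$ of a long contour. So $f=1$ if
some contour contains a cycle that winds horizontally, and $f=0$ if there is no
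long contour. By Lemma~\ref{lower}(ii) and \eqref{tail},
\begin{equation}\label{var}
\Var_{\mu_G}(f)\ge\tfrac14\exp(-\tau_0N-\sqrt NL^2).
\end{equation}

A cycle that winds vertically contains two vertices at distance $5N$. By
\eqref{two}, such a cycle is present with probability at most $e^{-2\tau_0N}$.
Suppose that there is none, that $X<k$, and that
$f(\eta)\ne f(\eta\setminus\gamma_0)$ for some $\gamma_0\in\eta$. Then $\gamma_0$
is short, $f(\eta)=0$ and $f(\eta\setminus\gamma_0)=1$.

Since $f(\eta)=0$, no cycle winds horizontally. So all contours are
contractible. Since $f(\eta\setminus\gamma_0)=1$, the neighborhoods of radius
$4\cdot10^{-4}N$ of $\gamma_0$ and of the long contours project onto the whole
horizontal circle. Thus
\[
N\le1.08\,\Bigl(r+\sum_{\gamma\in\cB}d_\gamma\Bigr).
\]
Hence $\sum_{\gamma\in\cB}d_\gamma\ge0.91N$, and \eqref{twice} gives
$\sum_{\gamma\in\cB}\tau(P_\gamma)\ge1.8\,\tau_0N$. By Lemma~\ref{moment}, this
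has probability at most $2e^{-1.35\,\tau_0N}$.

A configuration has at most $10N^2$ contours. We conclude that
$\mathcal E_G(f)\le CN^2e^{-1.35\,\tau_0N}$. Division by \eqref{var} proves the
theorem. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Arias-Castro, E., Cand\`es, E. J., Helgason, H. and Zeitouni, O. (2008).
Searching for a trail of evidence in a maze. \emph{Ann. Statist.} {\bf 36}.

Berger, N. and Peres, Y. (2013). Detecting the trail of a random walker in a
random scenery. \emph{Electron. J. Probab.} {\bf 18}.

Blanca, A. and Sinclair, A. (2017). Random-cluster dynamics in $\Z^2$.
\emph{Probab. Theory Related Fields} {\bf 168}.

Bodineau, T. and Martinelli, F. (2002). Some new results on the kinetic Ising
model in a pure phase. \emph{J. Stat. Phys.} {\bf 109}.

Campanino, M., Ioffe, D. and Velenik, Y. (2003). Ornstein--Zernike theory for
finite range Ising models above $T_c$. \emph{Probab. Theory Related Fields}
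{\bf 125}.

Chelkak, D., Hongler, C. and Izyurov, K. (2021). Correlations of primary fields
in the critical Ising model. arXiv:2103.10263.

Chen, Z., Galanis, A., Goldberg, L. A., Perkins, W., Stewart, J. and Vigoda, E.
(2021). Fast algorithms at low temperatures via Markov chains. \emph{Random
Structures Algorithms} {\bf 58}.

Dobrushin, R., Koteck\'y, R. and Shlosman, S. (1992). \emph{Wulff Construction:
A Global Shape from Local Interaction}. Amer. Math. Soc.

Duminil-Copin, H., Hongler, C. and Nolin, P. (2011). Connection probabilities
and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure
Appl. Math.} {\bf 64}.

Duminil-Copin, H., Raoufi, A. and Tassion, V. (2019). Sharp phase transition
for random-cluster and Potts models via decision trees. \emph{Ann. of Math.}
{\bf 189}.

Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (2001). Loss network
representation of Peierls contours. \emph{Ann. Probab.} {\bf 29}.

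Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (2002). Perfect simulation for
interacting point processes, loss networks and Ising models. \emph{Stochastic
Process. Appl.} {\bf 102}.

Grimmett, G. (2006). \emph{The Random-Cluster Model}. Springer.

Grimmett, G. and Janson, S. (2009). Random even graphs. \emph{Electron. J.
Combin.} {\bf 16}.

Hongler, C. and Smirnov, S. (2013). The energy density in the planar Ising
model. \emph{Acta Math.} {\bf 211}.

Lacoin, H. (2014). Non-coincidence of quenched and annealed connective
constants on the supercritical planar percolation cluster. \emph{Probab. Theory
Related Fields} {\bf 159}.

McCoy, B. M. and Wu, T. T. (1973). \emph{The Two-Dimensional Ising Model}.
Harvard Univ. Press.

Pfister, C.-E. and Velenik, Y. (1999). Interface, surface tension and reentrant
pinning transition in the 2D Ising model. \emph{Comm. Math. Phys.} {\bf 204}.
\endgroup

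\end{document}
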